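\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem*{deft}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\br}{\mathbb R}
\newcommand{\QG}{\mathbb G}
\newcommand{\ball}{\mathbb B}
\newcommand{\mlg}{\mathsf M}
\newcommand{\hmlg}{\hat{\mathsf M}}
\newcommand{\hil}{\mathsf h}
\newcommand{\Lt}{\mathcal L}
\newcommand{\Vs}{\mathcal V}
\newcommand{\Wd}{\mathcal W}
\newcommand{\Zd}{\mathcal Z}
\newcommand{\Ys}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bv}{\mathbf v}
\newcommand{\id}{\textup{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
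\numberwithin{equation}{section}

\begin{document}

\title[Stable convolution semigroups and contractible quantum groups]
{Stable convolution semigroups and the structure of contractible quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A locally compact quantum group is shown to carry a nondegenerate stable convolution semigroup of states precisely when it has a contracting one-parameter group of automorphisms. We prove that every such quantum group is a unimodular Kac algebra, obtained from the trivial group by finitely many central extensions by vector groups $\br^n$. This is the quantum form of Siebert's theorem that continuously contractible locally compact groups are simply connected nilpotent Lie groups. No smooth structure, regularity or separability is assumed: the central one-parameter subgroups are constructed directly from the multiplicative unitary.
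\end{abstract}

\maketitle

\section*{Introduction}

A convolution semigroup of probability measures is stable if a change of its time scale can be effected by an automorphism of the underlying group. Such semigroups are the scaling limits of random walks, and their existence severely constrains the group. Hazod and Siebert showed that they live on subgroups which are contracted to a point by a one-parameter group of automorphisms (\cite{HaS}). By a theorem of Siebert, such a subgroup is a simply connected nilpotent Lie group (\cite{Sie}). Both results rest on the solution of Hilbert's fifth problem.

Weakly continuous convolution semigroups of states on locally compact quantum groups were introduced by Lindsay and Skalski (\cite{LiS}). They have since been described through Dirichlet forms and generating functionals, and used to characterise Property (T), the Haagerup property and amenability (\cite{SV1}, \cite{SV2}, \cite{Vis}). Here we ask which quantum groups support stable ones. The classical argument is unavailable, since there is no general method of approximating a locally compact quantum group by objects of Lie type. It is not even clear in advance that the quantum group has a classical point other than its identity.

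Nevertheless the classical conclusion holds. Our main result, Theorem~\ref{main}, states that \emph{a locally compact quantum group with a contracting one-parameter group of automorphisms is a unimodular Kac algebra and has a finite central series whose factors are vector groups}. Theorem~\ref{stable} shows that these are exactly the quantum groups carrying a stable convolution semigroup which is absolutely continuous and has full support. The closest noncommutative result known to us is algebraic: connected graded Hopf algebras of finite Gelfand--Kirillov dimension are iterated Hopf Ore extensions, in characteristic zero (\cite{ZSL}). There, polynomial functions and a finite dimension are given from the outset. For us the main difficulty is to produce any infinitesimal structure at all.

We obtain generators of one-parameter subgroups as limits of normalised differences $V-V'$ of bicharacters close to $1$. These differences may be far smaller than $V-1$, so a good substitute for smooth functions is needed. It is provided by vectors which reproduce themselves under convolution (Section~\ref{sec:vectors}). Small bicharacters satisfy a H\"older estimate on these vectors (Section~\ref{sec:holder}), and this improves to an expansion of any prescribed order (Section~\ref{sec:expansion}). One-parameter subgroups are constructed in Section~\ref{sec:subgroups}, and in Section~\ref{sec:structure} the most rapidly contracted ones are shown to be central. The last two sections treat stable semigroups and examples.

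Escape times, and the use of convolution to gain regularity, go back to Gleason (\cite{Gle}; see \cite{Tao}). The compactness argument at well-chosen scales is in the spirit of Kleiner's proof of Gromov's theorem (\cite{Kle}). The device of finding finite rank operators in the domain of a derivation is due to Bratteli and Robinson (\cite{BrR}). Siebert's theorem itself is used, for the classical group of group-like unitaries.

\section{Preliminaries}

Inner products are linear on the right. We write $\omega_{x,y}=\langle x,\cdot\,y\rangle$ and $\omega_x=\omega_{x,x}$, and $\langle x|_i$ for the functional $\langle x,\cdot\rangle$ applied to the $i$th leg of a tensor product. The closed unit ball of any Hilbert space is denoted $\ball$. The symbol $\lesssim$ means inequality up to an absolute constant.

Let $\QG=(\mlg,\Delta)$ be a locally compact quantum group (\cite{KuV}) with left Haar weight $\varphi$, acting on $\hil=L^2(\QG)$. Let $\hmlg$ be the dual algebra, $J$ and $\hat J$ the two modular conjugations, and $W\in\mlg\overline\ot\hmlg$ the left regular unitary, so that $\Delta(m)=W^*(1\ot m)W$. We give $\hmlg$ the coproduct $\hat\Delta(m)=W(m\ot1)W^*$, opposite to that of \cite{KuV}. A \emph{bicharacter} is a unitary $V\in\mlg\overline\ot\hmlg$ such that
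\[
(\Delta\ot\id)V=V_{13}V_{23}\quad\text{and}\quad(\id\ot\hat\Delta)V=V_{12}V_{13}.
\]
Thus $W$ is a bicharacter. If a unitary $D$ is the standard implementation of an automorphism of $(\mlg,\Delta)$ or of $(\hmlg,\hat\Delta)$, then $D$ commutes with $J$ and $\hat J$, and $D\ot D$ commutes with $W$.

Let $\delta=(\delta_t)_{t\in\br}$ be a pointwise ultraweakly continuous group of automorphisms of $(\mlg,\Delta)$, with standard implementation $\delta_t=\Ad D_t^*$. Put $\hat D_t=D_{-t}$ and $\hat\delta_t=\Ad\hat D_t^*|_{\hmlg}$, and write $Y^{u,v}=(\delta_u\ot\hat\delta_v)(Y)$. Then $W^{t,0}=W^{0,t}$, and we denote this bicharacter by $W^t$.

\begin{deft}
The group $\delta$ is \emph{contracting} if $W^t\to1$ strongly as $t\to+\infty$. A quantum group admitting such a $\delta$ is \emph{contractible}.
\end{deft}

When $\QG$ is a group and $\delta_t(f)=f\circ\alpha_t$, the unitary $W^t$ is the function $g\mapsto\lambda_{\alpha_t(g)}$, and the condition expresses the convergence of $\alpha_t(g)$ to the identity.

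\begin{prop}\label{kac}
The group $\delta$ is contracting if and only if, for every normal state $\omega$, $(\omega\circ\delta_t)_{t\to\infty}$ is an approximate identity of $L^1(\QG)$. In that case $\QG$ is coamenable, and $\QG$ and its dual are unimodular Kac algebras.
\end{prop}

\begin{proof}
The functional $(\omega_x\circ\delta_t)\star\omega_y$ is the restriction to $1\ot\mlg$ of the vector functional of $W^t(x\ot y)$. So contraction gives a left approximate identity, and the unitary antipode $R$ converts this statement into its right-handed version. Conversely, if each $(\omega\circ\delta_t)$ is an approximate identity then $(\omega\ot\id)W^t\to1$ strongly, so $W^t\to1$ weakly and hence strongly. A bounded approximate identity implies coamenability (\cite{BeT}).

An imaginary power $u$ of the modular element is group-like and $\delta$-invariant. Thus $\omega(u)\nu(u)=((\omega\circ\delta_t)\star\nu)(u)\to\nu(u)$ for all normal states $\omega,\nu$, and $u=1$. The same applies to the dual. Unimodularity of the dual makes the modular group $\sigma$ of $\varphi$ equal to the scaling group $\tau$. Unimodularity of $\QG$ gives $(\tau_t\ot\tau_t)\Delta=\Delta\tau_t=(\sigma_t\ot\sigma_{-t})\Delta$. Hence $\tau$ and $\sigma$ are trivial.
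\end{proof}

\emph{Until the end of Section~\ref{sec:structure}, $\QG$ is nontrivial and $\delta$ is contracting.} Kac algebras are regular, so $C_0(\QG)C_0(\hat\QG)$ consists of compact operators (\cite{BaS}, \cite{BSV}). The conjugations $J$ and $\hat J$ commute, and $JC_0(\hat\QG)J=C_0(\hat\QG)$.

By duality, every statement about the first leg of $\hil\ot\hil$ has a counterpart for the second, in which $\mlg,\Delta,D_t,J,\hat J$ are replaced by $\hmlg,\hat\Delta,\hat D_t,\hat J,J$. Objects belonging to the second leg carry a hat. A vector in the first leg is \emph{real} if it is fixed by $\hat J$, and one in the second leg is real if it is fixed by $J$. We fix real unit vectors $\xi_0$ and $\eta_0$ in the respective legs.

\begin{lem}\label{HS}
Let $U\in\mlg\overline\ot B(\mathsf k)$ be a unitary with $(\Delta\ot\id)U=U_{13}U_{23}$, and let $\zeta\in\hil$ and $w\in\mathsf k$. The operator $x\mapsto\langle\zeta|_1(U-1)(x\ot w)$ has Hilbert--Schmidt norm $\|(U-1)(\hat J\zeta\ot w)\|$. The same holds with $U^*$ in place of $U$.
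\end{lem}

\begin{proof}
The antipode $R=\hat J(\cdot)^*\hat J$ maps $(\id\ot\omega)U$ to $(\id\ot\omega)(U^*)$. Therefore
\begin{equation}\label{antipode}
\langle\zeta\ot w',U(x\ot w)\rangle=\langle\hat Jx\ot w',U^*(\hat J\zeta\ot w)\rangle.
\end{equation}
Subtract the same identity for $U=1$, and let $x$ and $w'$ run through orthonormal bases.
\end{proof}

For a bicharacter $V$, identity \eqref{antipode} and its counterpart show that
\begin{equation}\label{adjoint}
V^*=(\hat J\ot J)V(\hat J\ot J).
\end{equation}
They also show that $(\omega_{\zeta,x}\ot\id)V$ is selfadjoint for real $\zeta$ and $x$, and that $(\omega_x\ot\id)V$ commutes with $J$.

An \emph{intertwiner} is a contraction $T:\hil^{\ot k}\to\hil$ such that $T\Delta^{(k)}(m)=mT$ for $m\in\mlg$, where $\Delta^{(k)}$ is the iterated coproduct with $k\geq1$ legs. For $k=1$ these are the contractions in $\mlg'$. For $k=2$ examples are $T_\zeta=\langle\zeta|_1W$ with $\zeta\in\ball$. Intertwiners may be substituted into one another and conjugated by $D_t$. The \emph{mirror image} $x_1\ot\cdots\ot x_k\mapsto\hat JT(\hat Jx_k\ot\cdots\ot\hat Jx_1)$ of an intertwiner is again one.

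Let $T$ and $\hat T$ be intertwiners for the two legs, in $k$ and $l$ variables. For $e=(i,j)$, let $V_e$ denote $V$ acting on the $i$th variable of $T$ and the $j$th variable of $\hat T$. Then
\begin{equation}\label{grid}
V(T\ot\hat T)=(T\ot\hat T)V_{e_1}\cdots V_{e_{kl}},
\end{equation}
where $e_1,\dots,e_{kl}$ lists all the pairs in any order refining the coordinatewise order. We often combine this with
\begin{equation}\label{tele}
V_{e_1}\cdots V_{e_p}-1=\sum_{q=1}^pV_{e_1}\cdots V_{e_{q-1}}(V_{e_q}-1).
\end{equation}

\section{Self-reproducing vectors}\label{sec:vectors}

\begin{prop}\label{repro}
For every sufficiently large $L>0$ there are an intertwiner $S$ in three variables, a nonzero finite dimensional real space $F$ of real vectors, with unit ball $F_1$, and a vector $\theta\in D_LF_1$, with the following properties.
\begin{enumerate}
\item[(a)] The operator $S_\star=S(\,\cdot\ot\theta):\hil\ot\hil\to\hil$ is compact, as is $S(x_1\ot x_2\ot\cdot\,)$ for all $x_1,x_2\in\hil$.
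\item[(b)] The operator $k=S(\theta\ot\cdot\ot\theta)$ is selfadjoint and commutes with $\hat J$, and $F+iF$ is its spectral subspace for $[\frac14,\infty)$.
\end{enumerate}
In particular each $\xi\in F_1$ may be written
\begin{equation}\label{factor}
\xi=4S(\theta\ot\xi'\ot\theta),\qquad\xi'\in F_1.
\end{equation}
\end{prop}

\begin{proof}
Put $\zeta=D_L\xi_0$ and
\[
\ell(x)=(\omega_{\zeta,x}\ot\id)W\in\hmlg,\qquad\varrho(x)=\hat J\ell(\hat Jx)\hat J\in\hmlg',\qquad c_u=J(\id\ot\omega_{\eta_0})(W^u)J.
\]
The $c_u$ are selfadjoint contractions in $\mlg'$ which commute with $\hat J$ and tend strongly to $1$. Define
\[
S(x_1\ot x_2\ot x_3)=c_L\,\varrho(x_3)\,\ell(x_1)\,c_L\,x_2.
\]
This is an intertwiner, being composed of $c_L$, $T_\zeta$ and the mirror image of $T_\zeta$. The operators $c_L\varrho(x)$ are compact by regularity. The maps $x\mapsto\ell(x)y$ and $x\mapsto\varrho(x)y$ are compact by Lemma~\ref{HS}. Thus (a) holds whatever $\theta$ is chosen.

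Let $\mathcal K$ be the set of real vectors $\xi$ with $\|\xi-\xi_0\|\leq\frac14$. For $\xi\in\mathcal K$ the operator $k(\xi)=S(D_L\xi\ot\cdot\ot D_L\xi)$ is compact and selfadjoint, and commutes with $\hat J$. By Lemma~\ref{HS},
\[
\|\ell(D_L\xi)\xi_0-\langle\xi_0,\xi\rangle\xi_0\|\leq\|\xi\|\,\|(W^L-1)(\xi_0\ot\xi_0)\|,
\]
and likewise for $\varrho$. Hence $k(\xi)\xi_0-\langle\xi_0,\xi\rangle^2\xi_0\to0$ as $L\to\infty$, uniformly on $\mathcal K$, while $\langle\xi_0,\xi\rangle^2\geq\frac9{16}$.

Let $f:\br\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. For large $L$ the map $\xi\mapsto f(k(\xi))\xi_0$ sends $\mathcal K$ into itself. It is weakly continuous, because $\xi\mapsto k(\xi)$ is continuous from the weak topology to the strong operator topology. By the Schauder--Tychonoff theorem it has a fixed point $\xi_\star$. Set $\theta=D_L\xi_\star$ and define $F$ by (b). Then $0\neq\xi_\star\in F_1$, as required.
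\end{proof}

We make this construction in both legs with the same $L$, whose value will be specified in Theorem~\ref{expansion}. The elements of $\Lt=\bigcup_{u\geq0}D_uF_1$ are called \emph{letters}. A \emph{word} of length $k$ is a vector $T(x_1\ot\cdots\ot x_k)$, with $T$ an intertwiner and each $x_i$ a letter. The set of words of a given length is preserved by $\hat J$ and by $D_u$ for $u\geq0$. Let $E$ be the linear span of all words.

\begin{prop}\label{dense}
The space $E$ is dense in $\hil$.
\end{prop}

\begin{proof}
Intertwiners map tensor products of elements of $E$ into $E$. In particular the projection $p$ onto $\overline E$ lies in $\mlg$. For $u\geq-L$ the vector $D_u\theta$ is a letter, so the selfadjoint operator $D_ukD_u^*$ preserves $E$ and commutes with $p$. So does its spectral projection $P_u$ onto $D_u(F+iF)$. Now $(1-p)P_u$ is a norm-continuous path of projections which vanishes at $u=0$, and hence for all $u\geq-L$. It follows that $D_{-L}E\subset\overline E$, so that $p$ is $\delta$-invariant.

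Take a unit vector $\xi\in F$. For real $\zeta$ the operator $(\omega_{\zeta,\xi}\ot\id)W$ is selfadjoint and preserves $E$, so it commutes with $p$. Thus $(1\ot p)W(\xi\ot y)=W(\xi\ot py)$ for all $y$, and $(\omega_\xi\star\nu)(p)=\nu(p)$ for all normal states $\nu$. By Proposition~\ref{kac},
\[
\nu(p)=(\nu\circ\delta_t)(p)=(\omega_\xi\star(\nu\circ\delta_t))(p)\to\omega_\xi(p)=1.\qedhere
\]
\end{proof}

For $Y\in\mlg\overline\ot\hmlg$ we put
\[
|Y|=\sup_{\xi\in F_1,\,\eta\in\hat F_1}\|Y(\xi\ot\eta)\|\quad\text{and}\quad[Y]=\sup_{u,v\geq0}|Y^{u,v}|.
\]
By \eqref{grid}, \eqref{tele} and Proposition~\ref{dense}, bicharacters satisfy
\begin{equation}\label{strong}
[V_n-1]\to0\ \Longrightarrow\ V_n\to1\text{ strongly}.
\end{equation}

\section{A H\"older estimate for small bicharacters}\label{sec:holder}

Let $V$ be a bicharacter. For a real unit vector $\eta$ in the second leg, $a_\eta=(\id\ot\omega_\eta)V$ is a selfadjoint contraction commuting with $\hat J$, and $\|(V-1)(x\ot\eta)\|^2=2\omega_x(1-a_\eta)$. If $m\geq3$ is odd, then $1-y^m\geq\frac12\min\{1,m(1-y)\}$ on $[-1,1]$. Consequently, if $\omega_\zeta(1-a_\eta^m)\leq\rho^2$, the vector $\zeta'=1_{[1-1/m,1]}(a_\eta)\zeta$ satisfies
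\begin{equation}\label{cut}
\|\zeta-\zeta'\|\leq2\rho\quad\text{and}\quad\|(V-1)(\zeta'\ot\eta)\|\leq2\rho\,m^{-1/2}.
\end{equation}
The exponent $m$ plays the part of an escape time. Our first lemma shows that it can be tripled by passing to a vector $\zeta$ for which
\[
w(\zeta)=\|(W-1)(\zeta\ot\xi_0)\|+\|(W-1)(\zeta\ot J\xi_0)\|
\]
is small. Note that $w(D_u\zeta)\to0$ as $u\to\infty$.

\begin{lem}\label{triple}
There are absolute constants $\rho_0,m_0,C_0>0$ with the following property. Suppose that $0<\rho\leq\rho_0$, that $m\geq m_0$ is odd, and that $\omega_{\xi_0}(1-a_\eta^m)\leq\rho^2$. Then there is a real unit vector $\eta'$ such that $\|\eta'-\eta\|\leq C_0m^{-1/2}$ and
\[
\omega_\zeta(1-a_{\eta'}^{3m})\leq\rho^2\quad\text{for all unit vectors $\zeta$ with }w(\zeta)\leq\rho^2.
\]
\end{lem}

\begin{proof}
By \eqref{cut} there is a real unit vector $\xi$ with $\|\xi-\xi_0\|\lesssim\rho$ and $\omega_\eta(1-\hat a)\lesssim\rho^2/m$, where $\hat a=(\omega_\xi\ot\id)V$. Let $\eta'$ be the normalisation of $1_{[1-\rho^2,1]}(\hat a)\eta$. It is real, and
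\begin{equation}\label{etaprime}
\|\eta'-\eta\|\lesssim m^{-1/2},\quad\|(V-1)(\xi\ot\eta')\|\lesssim\rho\,m^{-1/2},\quad\|(1-\hat a)\eta'\|\lesssim\rho^2m^{-1/2}.
\end{equation}
Put $a=a_{\eta'}$, $\Omega_j=\eta'^{\ot j}$ and $U_j=V_{01}\cdots V_{0j}$, the first leg being numbered $0$. Lemma~\ref{HS} applies to $U_j$, and $(\id\ot\omega_{\Omega_j})U_j=a^j$. As $1-a^j\leq j(1-a)$, we have
\begin{equation}\label{Uj}
\|a^j\xi-\xi\|^2\leq\|(U_j-1)(\xi\ot\Omega_j)\|^2=2\omega_\xi(1-a^j)\lesssim\rho^2,\qquad j\leq2m.
\end{equation}
Write $U=U_m$, $\Omega=\Omega_m$ and $P_x=(\omega_x\ot\id)U$. We claim that $\|(P_{\xi_0}-1)\Omega\|\lesssim\rho^2$.

Let $Xx=V(x\ot\eta')-ax\ot\eta'$, the component of $(V-1)(x\ot\eta')$ orthogonal to $\hil\ot\eta'$. With $x_j=a^{m-j}\xi$,
\[
U(\xi\ot\Omega)=a^m\xi\ot\Omega+\sum_{j=1}^mU_{j-1}y_j,
\]
where $y_j$ is $Xx_j$ in legs $0$ and $j$, and $\eta'$ in all other legs. The summands are mutually orthogonal, and remain so after $\langle\xi|_0$ is applied. Moreover $\sum\|y_j\|^2=\omega_\xi(1-a^{2m})\lesssim\rho^2$. Lemma~\ref{HS}, \eqref{etaprime} and \eqref{Uj} give
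\begin{gather*}
\|\langle\xi|_0(U_{j-1}-1)y_j\|\lesssim\rho\|y_j\|,\\
\|\langle\xi|_0y_j\|\leq\|(\hat a-1)\eta'\|+\|\langle\xi|_0(V-1)((x_j-\xi)\ot\eta')\|\lesssim\rho^2m^{-1/2}.
\end{gather*}
Summing squares, we obtain $\|(P_\xi-1)\Omega\|\lesssim\rho^2$. Furthermore
\[
(P_{\xi_0}-P_\xi)\Omega=\langle\xi_0-\xi|_0(U-1)(\xi_0\ot\Omega)+\langle\xi|_0(U-1)((\xi_0-\xi)\ot\Omega).
\]
Both terms have norm $\lesssim\rho^2$, the second by Lemma~\ref{HS}. This proves the claim.

Now regard $\Omega$ as occupying a single leg. For a unit vector $\zeta$,
\[
U(\zeta\ot P_{\xi_0}\Omega)=\langle\xi_0|_2U_{13}U_{23}(\zeta\ot\xi_0\ot\Omega)=\langle\xi_0|_2W_{12}^*U_{23}W_{12}(\zeta\ot\xi_0\ot\Omega).
\]
Deleting $W_{12}$ changes the right-hand side by at most $\|(W-1)(\zeta\ot\xi_0)\|$. Then deleting $W_{12}^*$ changes it by at most $\|(W-1)(\zeta\ot J\xi_0)\|$, by the counterpart of Lemma~\ref{HS}. What remains is $\zeta\ot P_{\xi_0}\Omega$. Hence
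\[
\omega_\zeta(1-a^{3m})\leq3\,\omega_\zeta(1-a^m)=\tfrac32\|(U-1)(\zeta\ot\Omega)\|^2\lesssim(\rho^2+w(\zeta))^2,
\]
and it suffices to take $\rho_0$ small.
\end{proof}

The second lemma transfers estimates from vectors depending on $V$ to the letters.

\begin{lem}\label{transfer}
There are absolute constants $\rho_1,\gamma>0$, and a finite set $\Ys$ of real unit vectors independent of $V$, with the following property. Let $\eta\in\ball$ and $s\geq1$, and put $q(x)=\|(V-1)(x\ot\eta)\|$. Suppose that each $D_u\zeta$, for $\zeta\in\Ys$ and $u\geq0$, lies within $\rho_1$ of a vector $x$ with $q(x)\leq\rho_1/s$. Then $q\leq s^{-\gamma}$ on $\Lt$.
\end{lem}

\begin{proof}
Consider the seminorms $K_r(x)=\inf\{\|b\|+rq(g):x=g+b\}$, which increase with $r$. The set
\[
\Ys_0=F_1\cup S_\star\ball\cup S(\theta\ot F_1\ot\ball)\subset\ball
\]
is precompact. Let $\Ys$ consist of the normalised nonzero real and imaginary parts of the elements of a finite $\rho_1$-net in $\Ys_0$. The hypothesis gives $K_s\leq5\rho_1$ on $D_u\Ys_0$ for all $u\geq0$.

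Let $r\leq s$ and $\kappa(r)=\sup_\Lt K_r$, so that $\kappa(r)\leq5\rho_1$. If $\kappa(r)=0$ then $q$ vanishes on $\Lt$, so assume otherwise. By \eqref{factor}, a letter in $D_uF_1$ has the form $4S_u(x_1\ot x_2\ot x_3)$, where $S_u$ is the conjugate of $S$ by $D_u$, $x_1=x_3=D_u\theta$ and $x_2\in D_uF_1$. Write $x_i=g_i+b_i$ with $\|b_i\|+rq(g_i)\leq2\kappa(r)$. Then $S_u(x_1\ot x_2\ot x_3)$ is the sum of:
\begin{itemize}
\item the vector $S_u(g_1\ot g_2\ot g_3)$, at which $rq\lesssim\kappa(r)$ by \eqref{grid} and \eqref{tele};
\item the three vectors obtained by replacing one $x_i$ by $b_i$, each of which lies in $2\kappa(r)D_u\Ys_0$;
\item a vector of norm $\lesssim\kappa(r)^2$.
\end{itemize}
Thus $\kappa(r/\Lambda)\lesssim(\Lambda^{-1}+\rho_1)\kappa(r)$ for $\Lambda\geq1$. Choose absolute constants $\Lambda>1$ and $\rho_1\leq\frac1{20}$ for which this yields $\kappa(r/\Lambda)\leq\kappa(r)/2$. Iteration gives $\kappa(1)\leq10\rho_1s^{-\gamma}$ with $\gamma=\log_\Lambda2$. Since $q\leq2K_1$, the result follows.
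\end{proof}

\begin{tw}\label{holder}
There is $\alpha>0$, independent of $L$, with the following property. For each $L$ there are $\ve_*,t_*>0$ such that every bicharacter with $[V-1]\leq\ve_*$ satisfies
\[
|V^{u,v}-1|\leq e^{-\alpha(u+v-t_*)},\qquad u,v\geq0.
\]
\end{tw}

\begin{proof}
Let $\rho=\min\{\rho_0,\rho_1/2\}$. Choose $L_0>0$ with $w(D_{L_0}\xi_0)\leq\rho^2$, and an odd $m\geq m_0$ with $C_0\sum_{j\geq0}(3^jm)^{-1/2}\leq\rho_1$. Neither choice depends on $L$. Choose $u_0\geq0$ such that $w(D_u\zeta)\leq\rho^2$ for $\zeta\in\Ys$ and $u\geq u_0$.

By \eqref{strong}, if $\ve_*$ is small then $\|(V^{0,v}-1)(\xi_0\ot\eta)\|^2\leq\rho^2/m$ for all $\eta\in\hat\Ys$ and $v\geq0$. Starting from $\hat D_v\eta$, we may therefore apply Lemma~\ref{triple} successively to $V^{jL_0,0}$ with exponent $3^jm$, for $j=0,1,\dots$. The $j$th step produces a real unit vector $\eta'_j$, within $\rho_1$ of $\hat D_v\eta$, such that
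\[
\omega_{D_{jL_0}\zeta}\big(1-a_{\eta'_j}^{3^{j+1}m}\big)\leq\rho^2\quad\text{whenever }\|\zeta\|=1\text{ and }w(\zeta)\leq\rho^2.
\]
The case $\zeta=D_{L_0}\xi_0$ is the hypothesis of the next step.

Let $u\geq jL_0+u_0$. By \eqref{cut}, Lemma~\ref{transfer} applies to $V^{u,0}$ and $\eta'_j$ with $s=3^{j/2}$. So
\[
\|(V^{u,0}-1)(\xi\ot\eta'_j)\|\leq3^{-\gamma j/2},\qquad\xi\in F_1.
\]
There is such an $\eta'_j$ within $\rho_1$ of every $\hat D_v\eta$. The counterpart of Lemma~\ref{transfer}, with $s=\rho_13^{\gamma j/2}$, now gives $|V^{u,v}-1|\lesssim3^{-\gamma^2j/2}$ for all $v\geq0$; this bound is trivial when $s<1$.

We thus have exponential decay in $u$, uniformly in $v$, at a rate independent of $L$. The same holds with $u$ and $v$ interchanged, and we take the geometric mean of the two bounds.
\end{proof}

\emph{We rescale the parameter of $\delta$ so that $\alpha=1$.} Let $\Vs_t$ be the set of bicharacters satisfying $|V^{u,v}-1|\leq e^{-t-u-v}$ for all $u,v\geq0$. If $V\in\Vs_t$ then $V^{u,v}\in\Vs_{t+u+v}$. Since $[W^t-1]\to0$, there is a constant $C$ such that $W^t\in\Vs_{t-C}$ for large $t$.

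\section{Expansions of high order}\label{sec:expansion}

Let $\Wd_r$ be the absolutely convex hull of the vectors $x\ot y$, where $x$ and $y$ are words of length at most $r$ in the respective legs. We study inclusions of the form
\begin{equation}\label{exp}
(V-1)(\xi\ot\eta)\in g\Wd_r+\sigma\ball\qquad\text{for all }\xi\in\Lt,\ \eta\in\hat\Lt.
\end{equation}

A \emph{diagram} of size at most $k$ is a vector $(T\ot\hat T)V_{e_1}\cdots V_{e_p}\bv$. Here $T$ and $\hat T$ are intertwiners in at most $k$ variables each, $\bv$ is an elementary tensor of letters, and $e_1,\dots,e_p$ are any distinct pairs. Diagrams lie in $\ball$. Let $\Zd_k$ be the absolutely convex hull of those of size at most $k$.

Suppose that one letter from each leg of a diagram is replaced by a word of length at most $r$. Moving the two new intertwiners to the left by \eqref{grid}, we see that the result is a diagram of size at most $k+r$. Hence \eqref{exp} and \eqref{tele} imply that $\Zd_k\subset\Wd_k+k^2g\Zd_{k+r}+k^2\sigma\ball$. After $I$ iterations we obtain
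\begin{equation}\label{unfold}
\Zd_k\subset2\Wd_K+\big(2K^2\sigma+(K^2g)^I\big)\ball,\qquad\text{if }K\geq k+Ir\text{ and }K^2g\leq\tfrac12.
\end{equation}

\begin{tw}\label{expansion}
Let $N$ be a positive integer. Then $L$ can be chosen, with $128e^{-L/2}\leq\frac18$, so that for all large $t$ every $V\in\Vs_t$ satisfies \eqref{exp} with
\[
g=e^{-t/2},\qquad r\leq e^{t/16},\qquad\sigma=e^{-(N+1)t}.
\]
\end{tw}

\begin{proof}
We choose constants in the following order. Put $I=2N+6$. Take $\beta>0$ with $(300(I+4))^\beta\leq e^{1/32}$, and put $\ve=e^{-(N+1)/\beta}$. Take $L$ large enough for Proposition~\ref{repro}, with $128e^{-L/2}\leq\ve/8$. Since $S_\star\ot\hat S_\star$ is compact, Proposition~\ref{dense} provides $G$ and $r_0$ such that
\begin{equation}\label{net}
16(S_\star\ot\hat S_\star)\ball\subset G\Wd_{r_0}+\tfrac\ve4\ball.
\end{equation}
Put $r_j=r_0(I+4)^j$ and $G_j=300^jG$. Finally let $t_0$ be large. In particular $r_j,G_j\leq e^{t/16}$ whenever $t\geq t_0$ and $j\leq\beta t$.

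We show by induction on $j$ that, for all $t\geq t_0+j/\beta$, every $V\in\Vs_t$ satisfies \eqref{exp} with
\[
g=G_je^{-t},\qquad r=r_j,\qquad\sigma=\ve^je^{-t}.
\]
The theorem then follows on taking $j=\lfloor\beta(t-t_0)\rfloor$. The case $j=0$ holds by the definition of $\Vs_t$.

Assume the statement for $j$, and let $t\geq t_0+(j+1)/\beta$. It suffices to treat $\xi\in F_1$ and $\eta\in\hat F_1$, because $V^{u,v}\in\Vs_t$ and $D_u\ot\hat D_v$ preserves each $\Wd_r$, for $u,v\geq0$. By \eqref{factor}, $\xi\ot\eta=16(S\ot\hat S)\bv$, where $\bv=\theta\ot\xi'\ot\theta\ot\hat\theta\ot\eta'\ot\hat\theta$. Thus
\begin{equation}\label{nine}
(V-1)(\xi\ot\eta)=16\sum_{q=1}^9(S\ot\hat S)V_{e_1}\cdots V_{e_{q-1}}(V_{e_q}-1)\bv,
\end{equation}
where we let the list of pairs begin with $(1,1),(1,2),(2,1),(2,2)$. Use the inductive hypothesis to split each $(V_{e_q}-1)\bv$ into a main part and a remainder.

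For $e_q\neq(2,2)$, one of the two letters involved is $\theta$ or $\hat\theta$. We then apply the hypothesis to $V^{L,0}$ or $V^{0,L}$, which lie in $\Vs_{t+L}$. These eight remainders contribute at most $128e^{-L}\sigma\leq\ve\sigma/4$ in norm.

For $e_q=(2,2)$, none of the factors $V_{e_1},\dots,V_{e_q}$ acts on the third variable of either leg. So this remainder contributes an element of $16\sigma(S_\star\ot\hat S_\star)\ball$. By \eqref{net} it lies in $Ge^{-t}\Wd_{r_0}+\frac{\ve\sigma}4\ball$.

The main parts contribute an element of $144g\Zd_{3+r}$. Apply \eqref{unfold} with $K=r_{j+1}$, noting that $K^2g\leq e^{-t/2}$. This places their sum in
\[
288g\Wd_{r_{j+1}}+\big(288e^{-t/2}\sigma+144e^{-(N+3)t}\big)\ball.
\]
Since $j+1\leq\beta t$, we have $\ve\sigma\geq e^{-(N+2)t}$. So the last radius is at most $\ve\sigma/2$ if $t_0$ is large. As $288G_j+G\leq G_{j+1}$, the induction is complete.
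\end{proof}

We deduce a Leibniz rule for differences of bicharacters. Keep $N$ and $L$ as in the theorem, and put
\[
\phi(Y)=\sup_{u,v\geq0}e^{(u+v)/2}|Y^{u,v}|,\qquad\text{so that}\quad\phi(Y^{u,v})\leq e^{-(u+v)/2}\phi(Y).
\]

\begin{deft}
A sequence $Y_n=(V_n-V_n')/s_n$, where $s_n>0$, is \emph{admissible} if $V_n,V_n'\in\Vs_{t_n}$ with $t_n\to\infty$, if $\phi(Y_n)\leq1$, and if for each $n$ either $s_n\geq e^{-Nt_n}$ or $V_n'=1$. It is \emph{sharp} if in addition $|Y_n|\geq\frac12$.
\end{deft}

An admissible sequence with $\phi(Y_n)=1$ can be \emph{sharpened}. To do so, choose $u_n,v_n\geq0$ at which the expression defining $\phi(Y_n)$ is at least $\frac12$, and pass to $e^{(u_n+v_n)/2}Y_n^{u_n,v_n}$. This sequence is admissible, with $t_n+u_n+v_n$ in place of $t_n$, and sharp.

\begin{prop}\label{leibniz}
Let $(Y_n)$ be admissible, let $T,\hat T$ be intertwiners, and let $\bv$ be an elementary tensor of letters. In the notation of \eqref{grid},
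\[
\Big\|Y_n(T\ot\hat T)\bv-\sum_q(T\ot\hat T)(V_n)_{e_1}\cdots(V_n)_{e_{q-1}}(Y_n)_{e_q}\bv\Big\|\to0.
\]
\end{prop}

\begin{proof}
We drop the index $n$. If $V'=1$ the difference is zero, so assume that $s\geq e^{-Nt}$. A \emph{marked diagram} is defined like a diagram, but has the form
\[
(T\ot\hat T)V_{e_1}\cdots V_{e_{q-1}}(V-V')_{e_q}V'_{e_{q+1}}\cdots V'_{e_p}\bv.
\]
Its \emph{reduction} is obtained by deleting the factors to the right of $(V-V')_{e_q}$, and has norm at most $s$. By \eqref{grid}, $(V-V')(T\ot\hat T)\bv$ is a sum of marked diagrams. It is enough to show that one of fixed size differs from its reduction by $o(s)$.

Let $\Phi_k\leq2$ be the supremum of the norms of marked diagrams of size at most $k$. Apply \eqref{tele} to the deleted factors, and then Theorem~\ref{expansion} to $V'$. When two letters are replaced by words, the factor $(V-V')_{e_q}$ involves at most one of them, and so gives rise to at most $r$ marked diagrams. Hence a marked diagram of size at most $k$ differs from its reduction by at most $k^2(gr\Phi_{k+r}+2\sigma)$. For $k\leq e^{t/12}$ and large $t$ this is at most
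\begin{equation}\label{marked}
e^{-t/4}\Phi_{k+r}+e^{-t/2}s.
\end{equation}
In particular $\Phi_k\leq2s+e^{-t/4}\Phi_{k+r}$ in this range. For fixed $k$ and large $t$ we may iterate this $4N$ times, obtaining $\Phi_{k+r}\leq4s+2e^{-Nt}\leq6s$. Thus \eqref{marked} is $o(s)$.
\end{proof}

\section{One-parameter subgroups}\label{sec:subgroups}

Let $\Gamma$ be the group of unitaries $u\in\hmlg$ with $\hat\Delta(u)=u\ot u$, that is, the group of classical points of $\QG$. It is locally compact in the strong topology (\cite{KaN}). The counterpart of Proposition~\ref{kac} shows that $\hat\delta_t(u)\to1$ for each $u\in\Gamma$, so $\Gamma$ is path-connected. Siebert's theorem (\cite{Sie}) states that a connected locally compact group with an automorphism whose powers converge pointwise to the identity element is a simply connected nilpotent Lie group. Thus $\Gamma$ is such a Lie group, possibly trivial.

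We identify the elements of its Lie algebra $\fp$ with skew-adjoint operators on $\hil$. Then $\hat D_t^*z\hat D_t=e^{-tA}z$ for $z\in\fp$, where $A$ is a derivation of $\fp$ whose eigenvalues have positive real parts. Let $d$ be the largest of these real parts, with $d=0$ if $\fp=0$. The group-like unitaries of $\mlg$ give corresponding objects $\fp'$ and $A'$. \emph{Fix an integer $N\geq d+2$, and let $L$ be given by Theorem~\ref{expansion}.}

\begin{lem}\label{generator}
Let $b:E\to\hil$ be skew-symmetric. Suppose that
\[
bT(x_1\ot\cdots\ot x_k)=\sum_iT(x_1\ot\cdots\ot bx_i\ot\cdots\ot x_k)
\]
for all intertwiners $T$ and all $x_i\in E$, and that $bD_u\xi\to0$ as $u\to\infty$ for $\xi\in F$. Then the closure $\bar b$ belongs to $\fp'$.
\end{lem}

\begin{proof}
Take a unit vector $\xi\in F$, and put $k_u=c_u\,(\omega_\xi\ot\id)(W^u)\,c_u$, with $c_u$ as in Proposition~\ref{repro}. These are compact selfadjoint contractions which tend strongly to $1$ and preserve $E$. The hypothesis on $b$ gives $\|[b,k_u]\|\leq\|bD_u\xi\|\to0$.

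Let $f$ be real, smooth and compactly supported, vanishing near $0$, with $f(1)=1$. The unitaries $e^{isk_u}$ preserve $\Dom\bar b$ and satisfy $\|[\bar b,e^{isk_u}]\|\leq|s|\,\|[b,k_u]\|$. By Fourier inversion, $f_u=f(k_u)$ preserves $\Dom\bar b$ and $\|[\bar b,f_u]\|\to0$. Since $f_u$ has finite rank, its whole range lies in $\Dom\bar b$. If $b^*\zeta=\pm\zeta$, then
\[
\pm\|f_u\zeta\|^2=\langle\zeta,\bar bf_u^2\zeta\rangle=\langle f_u\zeta,\bar bf_u\zeta\rangle+\langle\zeta,[\bar b,f_u]f_u\zeta\rangle.
\]
Taking real parts and letting $u\to\infty$, we get $\zeta=0$. So $\bar b$ is skew-adjoint.

The case $k=1$ of the hypothesis shows that $u_s=e^{s\bar b}$ lies in $\mlg$. The algebraic tensor product $E\odot E$ is a core for the generator of $u_s\ot u_s$. Hence the case $k=2$ gives $T_\zeta(u_s\ot u_s)=u_sT_\zeta=T_\zeta\Delta(u_s)$. The operators $T_\zeta$ have no common kernel, so $u_s$ is group-like.
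\end{proof}

From now on, weak limits are taken along a fixed free ultrafilter on the positive integers.

\begin{prop}\label{limit}
Let $(Y_n)$ be admissible.
\begin{enumerate}
\item[(a)] For $y\in E\odot\hat E$ the sequences $Y_ny$ and $Y_n^*y$ are bounded. Let $Yy$ denote the weak limit of $Y_ny$.
\item[(b)] For $x\in E$, the closure of the operator $b_x:y\mapsto\langle x|_1Y(x\ot y)$ on $\hat E$ belongs to $\fp$.
\item[(c)] If $(Y_n)$ is sharp, then $Y\neq0$. Moreover there is no $d'>d$ for which
\[
\sup_{\xi\in\Lt,\,\eta\in\hat F_1}\|Y(\xi\ot\hat D_v\eta)\|=O(e^{-d'v})\quad\text{as }v\to\infty.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Proposition~\ref{leibniz} and \eqref{adjoint}.

(b) By \eqref{strong}, the unitaries $V_n$ and $V_n'$ and their adjoints tend strongly to $1$. So Proposition~\ref{leibniz} gives
\begin{equation}\label{derivation}
Y(T\ot\hat T)\bv=\sum_e(T\ot\hat T)Y_e\bv.
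\end{equation}
Grouping terms, we see that $b_x$ obeys the Leibniz rule of Lemma~\ref{generator}. Since $\phi(Y_n)\leq1$, we also have $\|b_x\hat D_v\eta\|=O(e^{-v/2})$ for $\eta\in\hat F$. Unitarity gives $\langle Y_ny,V_ny'\rangle+\langle V_n'y,Y_ny'\rangle=0$, so $Y$ and $b_x$ are skew-symmetric. Now apply the counterpart of Lemma~\ref{generator}.

(c) As $F$ and $\hat F$ are finite dimensional, there are $\xi\in F_1$ and $\eta\in\hat F_1$ with $\lim\|Y_n(\xi\ot\eta)\|\geq\frac12$. Apply Proposition~\ref{leibniz} to the factorisation used in \eqref{nine}. The term for the pair $(2,2)$ stays in the compact set $16(S_\star\ot\hat S_\star)\ball$. The other eight terms have total norm at most $128e^{-L/2}\leq\frac18$. So the former converges in norm to a vector of norm at least $\frac38$, and $\|Y(\xi\ot\eta)\|\geq\frac14$.

Suppose that the stated decay holds. Let $x\in E$ and $\eta\in\hat F$. By \eqref{derivation},
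\[
h(v)=(e^{-vA}\bar b_x)\eta=\hat D_v^*b_x\hat D_v\eta=O(e^{-d'v}).
\]
The elements $z\in\fp$ having $\eta$ in their domain form a subspace on which $z\mapsto z\eta$ is linear, as one sees by pairing with smooth vectors for $\Gamma$. Hence $h$ is an exponential polynomial on $[0,\infty)$ whose exponents have real parts at least $-d$. It must therefore vanish. So $b_x$ vanishes on letters, and hence on $\hat E$. Polarising in $x$ gives $Y=0$, a contradiction.
\end{proof}

\begin{cor}\label{common}
The Lie algebras $\fp$ and $\fp'$ are nonzero, and $A$ and $A'$ have an eigenvalue in common.
\end{cor}

\begin{proof}
Since $W\neq1$, we have $\phi(W^n-1)>0$ by \eqref{strong}. Sharpen the sequence $(W^n-1)/\phi(W^n-1)$, and let $Y\neq0$ be the limit. Choose $x\in E$ and $y\in\hat E$ with $\langle x\ot y,Y(x\ot y)\rangle\neq0$. Because $W^{u,0}=W^{0,u}$,
\[
\langle x\ot\hat D_uy,Y(x\ot\hat D_uy)\rangle=\langle D_ux\ot y,Y(D_ux\ot y)\rangle,\qquad u\geq0.
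\]
The left side equals $\langle y,(e^{-uA}\bar b_x)y\rangle$, a nonzero exponential polynomial whose exponents are eigenvalues of $-A$. By symmetry, the exponents of the right side are eigenvalues of $-A'$.
\end{proof}

The other consequence we need is that a difference which once exceeds the threshold $e^{-Nt}$ cannot afterwards decay too quickly.

\begin{cor}\label{persist}
There is $t_1>0$ with the following property. Let $t\geq t_1$ and $V,V'\in\Vs_t$, and suppose that $V'=1$ or $\phi(V-V')\geq e^{-Nt}$. Then
\[
\phi\big((V-V')^{0,v}\big)\geq e^{-(d+1)(v+t_1)}\phi(V-V'),\qquad v\geq0.
\]
\end{cor}

\begin{proof}
We claim that, for some $t_1$, every such pair admits $v\in[1,t_1]$ with
\[
\phi\big((V-V')^{0,v}\big)\geq e^{-(d+1)v}\phi(V-V').
\]
Otherwise there is an admissible sequence with $\phi(Y_n)=1$ and $\phi(Y_n^{0,v})\leq e^{-(d+1)v}$ for $1\leq v\leq n$. This bound survives sharpening, and contradicts Proposition~\ref{limit}(c).

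Since $N\geq d+1$, the pair $V^{0,v},(V')^{0,v}\in\Vs_{t+v}$ again satisfies the hypothesis. So the claim can be iterated. Intermediate values of $v$ are covered by the monotonicity of $v\mapsto\phi(Y^{0,v})$.
\end{proof}

\section{The structure of contractible quantum groups}\label{sec:structure}

Let $\fz\subset\fp$ be the spectral subspace of $A$ for the eigenvalues with real part $d$. It is nonzero by Corollary~\ref{common}. It is abelian, since $A$ is a derivation with no eigenvalue of real part $2d$.

\begin{tw}\label{central}
For every $z\in\fz$, the unitary $e^z$ lies in the centre of $\hmlg$.
\end{tw}

\begin{proof}
Suppose not. For $z\in\fz$ consider the bicharacters
\[
V(t,z)=(\id\ot(\hat\delta_t\circ\Ad e^z))W=(\id\ot\Ad\exp(e^{-tA}z))W^t.
\]
They satisfy
\begin{equation}\label{covariance}
V(t,z)^{0,v}=V(t+v,z)=V(t,e^{-vA}z)^{v,0}.
\end{equation}
Since $V(t,z)^{u,v}=(\id\ot\Ad\exp(e^{-(t+v)A}z))W^{t+u+v}$, the function $t\mapsto[V(t,z)-1]$ is continuous. It tends to $0$ as $t\to\infty$, uniformly for $z$ in bounded sets.

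\smallskip
\emph{Step 1: there are $t_n\to\infty$ and $z_n\in\fz$ with $[V(t_n,z_n)-1]=\ve_*$.}

If not, then for some $t$ we have $[V(t,z)-1]\leq\ve_*$ for all $z\in\fz$. By Theorem~\ref{holder} and \eqref{strong}, $V(t,z)\to1$ strongly as $t\to\infty$, uniformly in $z\in\fz$. Let $\pi(z)=e^z\hat Je^z\hat J$ be the standard implementation of $\Ad e^z$. Then
\[
\Ad(\pi(z)^*\ot1)(W^t)=V(t,z),\qquad\Ad(1\ot\pi(z)^*)(W^t)=V(t,-e^{tA}z).
\]
So the compact operators $(\id\ot\omega_{\eta_0})(W^t)\cdot(\omega_{\xi_0}\ot\id)(W^t)$ converge to $1$ uniformly on each orbit of $\pi$. The orbits are therefore precompact, and $\pi$ is a direct sum of characters of $\fz$.

If $y$ is an eigenvector with character $\chi$, then $\hat D_vy$ is one with character $\chi\circ e^{-vA}$. For small $v$ these vectors are not orthogonal, so $\chi=\chi\circ e^{-vA}$, which forces $\chi=1$. Hence $\pi$ is trivial and every $e^z$ is central, contrary to our supposition.

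\smallskip
\emph{Step 2: for some $z_0\in\fz$ and $c>0$, $\phi(V(t,z_0)-W^t)\geq ce^{-(d+1)t}$ for all large $t$.}

Put $V_n=V(t_n,z_n)$, so that $V_n^{0,v}\in\Vs_{v-t_*}$ by Theorem~\ref{holder}. Let $v_1=t_1+t_*$. The positive numbers $\phi(V_n^{0,v_1}-1)$ are bounded away from zero. Indeed, otherwise \eqref{strong} would give $V_n\to1$ strongly along a subsequence. Then $|V_n^{u,v}-1|\to0$ locally uniformly in $(u,v)$, and Theorem~\ref{holder} would give $[V_n-1]\to0$.

By Corollary~\ref{persist} with $V'=1$, there is $c'>0$ such that $\phi(V_n^{0,v}-1)\geq c'e^{-(d+1)v}$ for all $n$ and all $v\geq v_1$. As $N\geq d+2$, we may fix $v\geq v_1$ for which this bound exceeds $2e^{-N(v-t_*)}$. For large $n$ we have $W^{t_n+v}\in\Vs_{v-t_*}$ and $\phi(W^{t_n+v}-1)\leq e^{-N(v-t_*)}$. Corollary~\ref{persist} then applies to the pair $V(t_n+v,z_n)$, $W^{t_n+v}$, and yields the assertion with $z_0=z_n$.

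\smallskip
\emph{Step 3: linearisation in $z$.}

Choose a norm on $\fz$ whose unit ball $\fz_1$ contains $z_0$. There is $C$ such that $V(n,z)\in\Vs_{n-C}$ for all $z\in\fz_1$ and all large $n$. By Step 2,
\[
s_n=\sup_{z\in\fz_1}\phi(V(n,z)-W^n)\geq e^{-N(n-C)}
\]
for large $n$. As in the sharpening procedure, choose $u_n,v_n\geq0$ such that the operators
\[
Y_n(z)=e^{(u_n+v_n)/2}s_n^{-1}\big(V(n,z)-W^n\big)^{u_n,v_n}
\]
satisfy $|Y_n(z_n^\star)|\geq\frac12$ for some $z_n^\star\in\fz_1$. For any sequence $\mathbf z=(z_n)$ in $\fz_1$, the sequence $Y_n(z_n)$ is admissible. Denote its limit by $Y_{\mathbf z}$.

We claim that $Y_{\mathbf z+\mathbf z'}=Y_{\mathbf z}+Y_{\mathbf z'}$ whenever all three sequences lie in $\fz_1$. Since $\fz$ is abelian,
\[
Y_n(z_n+z_n')-Y_n(z_n')=U_nY_n(z_n)U_n^*,\qquad U_n=1\ot\exp(e^{-(n+v_n)A}z_n').
\]
Thus, for $y,y'\in E\odot\hat E$,
\[
\big\langle U_ny',\big(Y_n(z_n+z_n')-Y_n(z_n')\big)y\big\rangle=\big\langle Y_n(z_n)^*y',U_n^*y\big\rangle.
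\]
As $U_n\to1$ strongly, the claim follows from Proposition~\ref{limit}(a).

For large $v$, let $m$ be the integer part of $\|e^{-vA}|_\fz\|^{-1}$. Then $m^{-1}=O(e^{-(d-1/4)v})$, and the sequence $\mathbf z=me^{-vA}\mathbf z^\star$ lies in $\fz_1$. By \eqref{covariance}, additivity and the bound $\phi(Y_n(z_n))\leq1$,
\[
\|Y_{\mathbf z^\star}(\xi\ot\hat D_v\eta)\|=m^{-1}\|Y_{\mathbf z}(D_v\xi\ot\eta)\|\leq m^{-1}e^{-v/2}=O(e^{-(d+1/4)v}),
\]
uniformly in $\xi\in\Lt$ and $\eta\in\hat F_1$. Since $(Y_n(z_n^\star))$ is sharp, this contradicts Proposition~\ref{limit}(c).
\end{proof}

We recall how central quotients are formed (\cite{KSS}). Let $Z$ be the group of all central group-like unitaries in $\hmlg$. The von Neumann algebra it generates is a commutative and cocommutative quantum group (\cite{BaV}, Proposition A.5) whose group-like unitaries are exactly $Z$. It is therefore the group von Neumann algebra of $Z$, and $Z$ is a closed central subgroup of $\QG$. It acts on $\mlg$ by the translations $\Ad u$. The fixed point algebra $\mlg\cap Z'$, with the restriction of $\Delta$, is the locally compact quantum group $\QG/Z$. One says that $\QG$ is a \emph{central extension} of $\QG/Z$ by $Z$. Suitably normalised Haar weights are related by Weil's formula (\cite{CHK}, Proposition 4.10):
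\begin{equation}\label{weil}
\varphi(m)=\varphi_{\QG/Z}\Big(\int_Zumu^*\,du\Big),\qquad m\in\mlg_+.
\end{equation}

\begin{tw}\label{main}
Let $\QG$ be a locally compact quantum group with a contracting one-parameter group of automorphisms $\delta$. Then $\QG$ is a unimodular Kac algebra, and there is a finite $\delta$-equivariant chain of quotients
\[
\QG=\QG_0\to\QG_1\to\cdots\to\QG_l=\{e\},\qquad\QG_{i+1}=\QG_i/Z_i,
\]
in which each $Z_i$ is a closed central subgroup of $\QG_i$ isomorphic to a vector group $\br^{n_i}$.
\end{tw}

\begin{proof}
The first assertion is part of Proposition~\ref{kac}. Corollary~\ref{common} and Theorem~\ref{central} are unaffected by rescaling the parameter of $\delta$, so we may use one parametrisation for $\QG$ and all its quotients.

Let $\QG$ be nontrivial. The group $Z_0=Z$ is a closed abelian $\hat\delta$-invariant subgroup of $\Gamma$, so it is a vector group by Siebert's theorem. It contains $\exp\fz$ by Theorem~\ref{central}. The automorphisms $\delta_t$ preserve $\mlg\cap Z'$. Their restrictions are contracting, because the approximate identity criterion of Proposition~\ref{kac} passes to subalgebras. We may thus put $\QG_1=\QG/Z_0$, and repeat the construction as long as $\QG_i$ is nontrivial. It remains to show that the process stops.

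By uniqueness of Haar weights, $\varphi_{\QG_i}\circ\delta_t=e^{Q_it}\varphi_{\QG_i}$ for some $Q_i\in\br$. Take a positive integrable $a\in C_0(\QG_i)$ at which the counit has the value $1$. Then $\delta_t(a)\to1$ ultraweakly, by Proposition~\ref{kac}. Lower semicontinuity of the Haar weight now gives $Q_i\geq0$.

Let $A_i$, $A_i'$ and $d_i$ be the objects attached to $\QG_i$ in Section~\ref{sec:subgroups}. Since $u\delta_t(m)u^*=\delta_t(\hat\delta_t(u)m\hat\delta_t(u)^*)$, a change of variable in \eqref{weil} shows that $Q_i-Q_{i+1}$ is the trace of $A_i$ on the Lie algebra of $Z_i$. Hence $Q_i-Q_{i+1}\geq d_i$.

The group-like unitaries of $L^\infty(\QG_i)\subset\mlg$ form a closed subgroup of those of $\mlg$, so $A_i'$ is a restriction of $A'$. By Corollary~\ref{common}, $d_i\geq d_*$, where $d_*>0$ is the least real part of an eigenvalue of $A'$. There are therefore at most $Q_0/d_*$ steps.
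\end{proof}

\begin{rem}
The hypothesis is self-dual, so the dual of $\QG$ has such a series too. In particular, if $\QG$ is nontrivial and contractible, then neither $\mlg$ nor $\hmlg$ is a factor, and both $\QG$ and its dual contain $\br$ as a closed central subgroup.
\end{rem}

\section{Stable convolution semigroups}

\emph{Now let $\QG$ be any locally compact quantum group, and $\delta$ any continuous one-parameter group of its automorphisms.} The group $\delta$ lifts to the $C^*$-bialgebra $C_0^u(\QG)$, whose dual space contains $L^1(\QG)$ as a closed ideal (\cite{Kus}). The map $\omega\mapsto(\omega\ot\id)W$ extends to an injective unital homomorphism $\lambda:C_0^u(\QG)^*\to\hmlg$. It is weak$^*$-continuous and satisfies $\lambda(\mu\circ\delta_t)=\hat\delta_t(\lambda(\mu))$.

\begin{deft}
A weakly continuous convolution semigroup of states $(\mu_s)_{s\geq0}$ on $C_0^u(\QG)$, in the sense of \cite{LiS}, is \emph{$\delta$-stable} if for some $\kappa>0$
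\[
\mu_s\circ\delta_t=\mu_{e^{-\kappa t}s},\qquad s\geq0,\ t\in\br.
\]
It is \emph{nondegenerate} if $\mu_s\in L^1(\QG)$ for $s>0$, and the support projections of these normal states have supremum $1$.
\end{deft}

\begin{tw}\label{stable}
The following are equivalent:
\begin{enumerate}
\item[(i)] there is a nondegenerate $\delta$-stable convolution semigroup of states on $\QG$;
\item[(ii)] $\delta$ is contracting.
\end{enumerate}
In particular, \textup{(i)} implies that $\QG$ is a unimodular Kac algebra obtained from the trivial group by finitely many central extensions by vector groups.
\end{tw}

\begin{proof}
(i)$\Rightarrow$(ii): Write $\mu_s=\omega_{x_s}$ for $s>0$. For $y\in\hil$, weak continuity gives
\[
\|(W^t-1)(x_s\ot y)\|^2=2\operatorname{Re}\omega_y\big(1-\lambda(\mu_{e^{-\kappa t}s})\big)\to0.
\]
The unitaries $W^t$ commute with $\mlg'\ot1$, and the subspaces $\mlg'x_s$ have dense span. So $W^t\to1$ strongly.

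(ii)$\Rightarrow$(i): We may assume that $\QG$ is nontrivial, and we use the normalisation of Section~\ref{sec:holder}. Let $\omega$ be the average of the vector states of an orthonormal basis of $F$. The contractions $a_t=\lambda(\omega\circ\delta_t)$ are selfadjoint. By Theorem~\ref{holder}, \eqref{grid} and \eqref{tele}, $\omega_y(1-a_t)=O(e^{-2t})$ as $t\to\infty$, for each $y\in\hat E$. For an interval $I$ which is bounded above, put
\[
\nu_I=\int_Ie^t\,\omega\circ\delta_t\,dt,\qquad\Psi_I=\int_Ie^t(1-a_t)\,dt.
\]
Let $\epsilon$ be the counit. The compound Poisson semigroup with generating functional $\nu_I-\|\nu_I\|\epsilon$ is mapped by $\lambda$ to $(e^{-s\Psi_I})_{s\geq0}$.

As the upper endpoint of $I$ tends to infinity, the forms of $\Psi_I$ increase to a closed form whose domain contains $\hat E$. This defines a positive selfadjoint operator $\Psi_I$ for intervals unbounded above, and the corresponding operator semigroups converge strongly. By weak$^*$ compactness and the properties of $\lambda$, each limit semigroup is the image of a weakly continuous convolution semigroup of positive contractive functionals.

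Let $(\mu_s)$ be the semigroup for $I=\br$. Since $\hat\delta_t(\Psi_\br)=e^{-t}\Psi_\br$, we have $\mu_s\circ\delta_t=\mu_{e^{-t}s}$. Thus $\|\mu_s\|$ is constant for $s>0$. It is also nonzero and multiplicative in $s$, so each $\mu_s$ is a state.

Fix $c\in\br$. Let $\nu=\nu_{(-\infty,c]}$, which has norm $m=e^c$, and let $(\mu_s')$ be the semigroup for $I=(c,\infty)$. Duhamel's formula gives
\[
\mu_s=e^{-sm}\mu_s'+\int_0^se^{-rm}\,\mu_r'\star\nu\star\mu_{s-r}\,dr.
\]
The integrand is a norm-continuous function with values in $L^1(\QG)$, because weakly continuous convolution semigroups of positive functionals act on $L^1(\QG)$ as $C_0$-semigroups (\cite{SV1}, Theorem 3.2). Letting $c\to\infty$, we conclude that $\mu_s\in L^1(\QG)$ for $s>0$.

Finally let $p$ be the supremum of the supports. The integrand above vanishes at $1-p$, and letting $s\to0$ gives $\nu(1-p)=0$ for every $c$. So $p\hil$ contains all letters. The semigroup law gives $\Delta^{(k)}(p)\geq p^{\ot k}$, so $p\hil$ contains all words. Hence $p=1$ by Proposition~\ref{dense}.
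\end{proof}

\section{Commutative, cocommutative and mixed examples}

For a classical group, the central series of Theorem~\ref{main} is that of a simply connected nilpotent Lie group, in agreement with \cite{Sie}. By duality, the cocommutative contractible quantum groups are the duals of the contractible Lie groups. Continuity of the parameter cannot be dispensed with, as multiplication by $p$ on the $p$-adic numbers shows.

There are examples of neither kind. Let $H$ be $\br^4$ with the product
\[
(x,y,z,w)(x',y',z',w')=(x+x',\,y+y',\,z+z'+xy',\,w+w'),
\]
and let $s\in\br$ act by the automorphism $(x,y,z,w)\mapsto(x,y,z+sw,w)$. The crossed product $L^\infty(H)\rtimes\br$ is a locally compact quantum group (\cite{VaV}). Its coproduct extends that of $L^\infty(H)$ and makes the implementing unitaries $u_s$ group-like. It is neither commutative nor cocommutative. The formulas
\[
(\delta_tf)(x,y,z,w)=f(e^{-t}x,e^{-t}y,e^{-2t}z,e^{-3t}w),\qquad\delta_t(u_s)=u_{e^{-t}s}
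\]
define automorphisms. Here $W$ is the product of two unitaries whose first legs lie in $L^\infty(H)$ and in $\{u_s\}''\cong L^\infty(\hat\br)$ respectively. Each is a strongly continuous operator-valued function equal to $1$ at the identity, so $\delta$ is contracting.

Classically, a stable semigroup starting at the identity is carried by a closed contractible subgroup (\cite{HaS}). This fails for quantum groups, which explains the support condition in Theorem~\ref{stable}. Let $\QG$ be the dual of the motion group $\br^2\rtimes SO(2)$. The positive-definite functions $(x,k)\mapsto e^{-s|x|^2}$ define a convolution semigroup of states on $\QG$. These states are normal for $s>0$, and the semigroup is stable under the dilations of $\br^2$. It is carried by no proper closed quantum subgroup, since $SO(2)$ contains no nontrivial normal subgroup of the motion group. Yet $\QG$ is not contractible, because the motion group is not nilpotent. The supports of these states all lie under the projection onto the $SO(2)$-invariant vectors.

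\end{document}
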